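# The phase diagram for additive functionals of infinite-variance branching systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a critical branching system in equilibrium in $\mathbb R^d$, with $\alpha$-stable motion and offspring tail index $1+\beta<2$. The known occupation-time limit theorems concern linear functionals of the configuration, and their limits are $(1+\beta)$-stable in every dimension. We prove limit theorems for all bounded local observables, and for a class of unbounded ones, in all dimensions that support an equilibrium. There are five regimes. They include stable limits with the dimension-dependent index $d\beta/\alpha$, and Gaussian limits from a new critical dimension $2\alpha/\beta$ onwards. We also answer a tightness question of Bojdecki, Gorostiza and Talarczyk, and prove their clan recurrence conjecture for the equilibrium system.

## 1. Introduction

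### 1.1 The model

Particles move independently in $\mathbb R^d$ as spherically symmetric $\alpha$-stable processes, $0<\alpha\le2$, with density $p_t$ and semigroup $\mathcal T_t$. At rate $V$ a particle is replaced by $k$ particles with probability $\pi_k$, where $\sum k\pi_k=1$. We assume that for some $b>0$ and $0<\beta<1$,
$$\Psi(u):=V\sum_k\pi_k\big[(1-u)^k-1+ku\big]\sim bu^{1+\beta}\qquad(u\downarrow0).$$
The *standard* $(d,\alpha,\beta)$-system has $\Psi(u)=Vu^{1+\beta}/(1+\beta)$. Put
$$\kappa=1+\beta,\qquad \gamma=d\beta/\alpha,\qquad H=(1+\kappa-\gamma)/\kappa .$$
We assume $\gamma>1$, the condition for persistence [GW]. The system started from a Poisson field of density $a$ then converges to an equilibrium $\nu_a$ of density $a$. Fix $\rho>0$ and let $(N_t)_{t\in\mathbb R}$ be the stationary system with marginal $\nu_\rho$. For a function $f$ of the configuration, set
$$\bar f(a)=\int f\,d\nu_a,\qquad A(t)=\int_0^t\big(f(N_s)-\bar f(\rho)\big)\,ds .$$

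To describe the limits, let $c=b/\Gamma(-\kappa)$ and
$$\mathcal E(u)=e^{iu}-1-iu,\qquad \psi_s(u)=\int_0^\infty\mathcal E(uw)\,w^{-1-s}dw\quad(1<s<2).$$
Let $M$ be the independently scattered random measure on $\mathbb R\times\mathbb R^d$ with $\log\mathbb Ee^{iuM(D)}=\rho c|D|\psi_\kappa(u)$. For $\gamma<\kappa$ define
$$\eta_t=\int_{-\infty}^t\int_{\mathbb R^d}\Big(\int_{s\vee0}^tp_{v-s}(z)\,dv\Big)M(ds,dz).$$
Let $\xi$ be the Lévy process with $\log\mathbb Ee^{iu\xi_1}=\rho c\kappa c_*\psi_\kappa(u)$, where $c_*=\int p_1(x)\big(\int_0^1p_t(x)dt\big)^\beta dx$.

### 1.2 Previous results

The study of occupation times of branching systems goes back to Cox and Griffeath [CG]; see also [DGW]. For the standard system with $\rho=1$, the process-level results are due to Bojdecki, Gorostiza and Talarczyk [BGT1, BGT2] for the Poisson start, and to Miłoś [M] in equilibrium. They concern linear functionals $f(\mu)=\langle\mu,\varphi\rangle$ with $\varphi$ a Schwartz function. In equilibrium, $A(T\cdot)/F_T$ converges as follows.

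| Range | $F_T$ | Limit | Convergence |
|---|---|---|---|
| $\gamma<\kappa$ | $T^H$ | $(\int\varphi)\,\eta$ | in $C[0,1]$ |
| $\gamma=\kappa$ | $(T\log T)^{1/\kappa}$ | $(\int\varphi)\,\xi$ | finite-dimensional and space-time |
| $\gamma>\kappa$ | $T^{1/\kappa}$ | $\kappa$-stable Lévy process | finite-dimensional and space-time |

For reversible conservative systems there is a theory of general local observables [KV, GJ, GYZ]. To my knowledge, no fluctuation theorem for nonlinear observables was known for the present system, even for the amount of time that a ball is occupied. The log-Laplace equation on which the above results rest is not available for them.

Two further problems were raised explicitly. In [BGT2, §1] it is asked whether tightness holds, for $\gamma\ge\kappa$, in Skorokhod's $M_1$ topology or Jakubowski's $S$ topology. In [BGT1, §1] it is conjectured that clans are recurrent exactly when $\gamma\le\kappa$. Stöckl and Wakolbinger [SW] had treated binary branching Brownian motion, with a partial result for $\beta<1$. Related recurrence results for tree-indexed walks on $\mathbb Z^d$ appear in [R].

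### 1.3 New results

Fix a closed ball $B$. An *observable* is a measurable function $f$ of the restriction of the configuration to $B$. It has *order* $q\in[0,1]$ if
$$|f(\mu+\zeta)-f(\mu)|\le C\zeta(B)^q\quad\text{whenever }\zeta(B)\ge1 .$$
Every bounded observable has order $0$; no continuity is required. We will see that $\bar f$ is analytic. Define
$$\Phi(a)=\bar f(\rho+a)-\bar f(\rho),\qquad G_f(z)=\int_0^\infty\Phi(p_t(z))\,dt .$$

**Theorem 1.** *Let $f$ be an observable of order $q$ with $q\min(\gamma,2)<\kappa$; for example, any bounded observable. As $T\to\infty$:*

**(I)** *If $\gamma<\kappa$, then $T^{-H}A(T\cdot)\Rightarrow\bar f'(\rho)\,\eta$ in $C[0,1]$.*

**(II)** *If $\gamma=\kappa$, then $(T\log T)^{-1/\kappa}A(T\cdot)\Rightarrow(\beta/\kappa)^{1/\kappa}\bar f'(\rho)\,\xi$ in $(D[0,1],M_1)$.*

**(III)** *Suppose that $\kappa<\gamma<2$, or that $\gamma\le\kappa$ and $\bar f'(\rho)=0$. Then the finite-dimensional distributions of $T^{-1/\gamma}A(T\cdot)$ converge to those of the $\gamma$-stable Lévy process $Z$ with*
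$$\log\mathbb Ee^{iuZ_1}=\frac{\rho cd}{\alpha}\int\psi_\gamma(uG_f(z))\,dz .$$
*If $f$ is increasing, the convergence holds in $(D[0,1],M_1)$.*

**(IV)** *If $\gamma=2$, then $(T\log T)^{-1/2}A(T\cdot)$ converges in $C[0,1]$ to a Brownian motion with variance parameter $\frac{\rho cd}{2\alpha}\int G_f^2$.*

**(V)** *If $\gamma>2$, then $T^{-1/2}A(T\cdot)$ converges in $C[0,1]$ to a Brownian motion with a finite variance parameter $\sigma_f^2$.*

*In (III) and (IV), $G_f\in L^\gamma$, and the limit is nonzero unless $\bar f$ is constant. In (V), $\sigma_f>0$ if $f$ is increasing and not $\nu_\rho$-a.s. constant.*

For example, take $\alpha=2$ and $\beta=1/2$, and consider the time during which $B$ is occupied. Its fluctuations are fractional $3/2$-stable for $d=5$, Lévy $3/2$-stable for $d=6$, and Lévy $7/4$-stable for $d=7$. They are Gaussian of order $\sqrt{T\log T}$ for $d=8$, and Gaussian of order $\sqrt T$ for $d\ge9$.

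The theorem also determines when $f$ can be replaced by $\bar f'(\rho)$ times the particle density (the Boltzmann–Gibbs principle). The replacement is valid for $\gamma<\kappa$, and (III) gives the limit law of the error. At $\gamma=\kappa$ it is wrong by the universal factor $(\beta/\kappa)^{1/\kappa}$. For $\gamma>\kappa$ it gives the wrong exponent.

The index $\gamma$ has a simple origin. A birth of $w^{d/\alpha}$ particles within distance $w^{1/\alpha}$ of $B$ changes the local density by order one for a time of order $w$. Births of at least this size in this region occur at a rate of order $w^{d/\alpha}w^{-\kappa d/\alpha}=w^{-\gamma}$.

**Theorem 2.** *Consider the standard system with $\rho=1$ and $\gamma\ge\kappa$, started from the Poisson field or from equilibrium. For Schwartz functions $\varphi\ge0$, the convergence of $F_T^{-1}\int_0^{T\cdot}(\langle N_s,\varphi\rangle-\int\varphi)\,ds$ holds in $(D[0,1],M_1)$. For every Schwartz function $\varphi$, these processes are tight in the $S$ topology.*

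Two particles of the stationary system belong to the same *clan* if they have a common ancestor.

**Theorem 3.** *If $\gamma\le\kappa$, then almost surely every clan visits every ball at arbitrarily large times. If $\gamma>\kappa$, then almost surely every clan eventually leaves every ball for good.*

We do not determine the exact order of $A$ when $\bar f$ is constant and $\gamma\le2$. We also make no $M_1$ claim for sign-changing $\varphi$.

**Method and credit.** The main step shows that a single particle at $x$, observed in $B$ at time $t$, looks like the equilibrium $\nu_{p_t(x)}$ (Lemma 2). An $L^r$ Efron–Stein inequality then reduces $A$, uniformly in time, to an explicit function of the family sizes (Proposition 6).

The projection scheme is modelled on the theory of functionals of moving averages with i.i.d. heavy-tailed innovations. Analogous regimes were found there by Hsing [Hs], Koul and Surgailis [KS] and Surgailis [Su]. The boundary cases, including the fact that only long lags linearize, are due to Xiong, Xu and Yu [XXY]. Using association to obtain $M_1$ convergence is an idea of Louhichi and Rio [LR].

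## 2. Moment estimates

Constants $C$ may depend on the model, on $\rho$, $B$ and $f$, and on fixed exponents. Write
$$\omega(a)=a\wedge a^q,\qquad\chi(u)=u^2\wedge|u| .$$
The function $\omega$ is concave and increasing. We have $|\mathcal E|\le2\chi$, and $\chi(u)\le|u|^r$ for $1\le r\le2$. Also $\chi(u)\asymp e^{-u}-1+u$ for $u\ge0$. We often use the von Bahr–Esseen inequality $\mathbb E|\sum D_i|^r\le2\sum\mathbb E|D_i|^r$ for martingale differences, $1\le r\le2$.

Scaling gives $\|p_t\|_\infty=Ct^{-d/\alpha}$ and $\|p_t\|_\kappa^\kappa=Ct^{-\gamma}$. It also gives $\|\partial_tp_t\|_1=C/t$ and $\|\nabla p_t\|_1=Ct^{-1/\alpha}$. Hence, with $p_u=0$ for $u\le0$,
$$\|p_{t-s}(\cdot-y)-p_t\|_1\le C\min\{1,\ t^{-1/2}(s^{1/2}+|y|^{\alpha/2})\},\qquad s\ge0. \tag{1}$$

Let $N^x$ be the family of one particle started at $x$. Let $K$ be its size at time $1$, so $\mathbb EK=1$. For bounded $g\ge0$, the function $v_t(x)=1-\mathbb Ee^{-\langle N_t^x,g\rangle}$ satisfies the usual equation
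$$v_t=\mathcal T_t(1-e^{-g})-\int_0^t\mathcal T_{t-s}\Psi(v_s)\,ds,\qquad 0\le v_t\le\mathcal T_tg. \tag{2}$$
If $g$ is also integrable, then $\int v_t$ decreases in $t$ and $0\le\int g-\int v_t\le C\Sigma(g)$, where
$$\Sigma(g):=\|g\|_\kappa^\kappa+\int_0^\infty\|\mathcal T_sg\|_\kappa^\kappa ds\le C\big(\|g\|_1\|g\|_\infty^\beta+\|g\|_1^{1+\alpha/d}\|g\|_\infty^{\beta-\alpha/d}\big). \tag{3}$$
The inequality follows from $\|\mathcal T_sg\|_\infty\le\min(\|g\|_\infty,Cs^{-d/\alpha}\|g\|_1)$ and $\gamma>1$.

The equilibrium $\nu_a$ has Laplace functional $\exp(-a\lim_t\int v_t)$. Since $\Sigma(ug)=u^\kappa\Sigma(g)$, its density is $a$. Clearly $\nu_a*\nu_{a'}=\nu_{a+a'}$, where $*$ denotes independent superposition.

Call $r\in(1,2]$ *admissible* if $r\ne\kappa$ and $qr<\kappa$.

**Lemma 1.**

(a) *For bounded integrable $g\ge0$, we have $\mathbb P(|\langle N_0,g\rangle-\rho\int g|>y)\le C\Sigma(g)y^{-\kappa}$.*

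(b) *Let $h$ be continuous on $[0,\infty)$, with $|h|\le h^*$ for an increasing $h^*$ such that $\int_0^\infty h^*(y)y^{-1-\kappa}dy<\infty$. Then*
$$\sup_{\lambda>0}\lambda^\kappa\,\mathbb E|h(K/\lambda)|\le C\int_0^\infty h^*(y)\frac{dy}{y^{1+\kappa}},\qquad \lim_{\lambda\to\infty}\lambda^\kappa\,\mathbb Eh(K/\lambda)=c\int_0^\infty h(y)\frac{dy}{y^{1+\kappa}}.$$

(c) *For bounded $g\ge0$ and admissible $r$, we have $\mathbb E\,\omega(\langle N_1^x,g\rangle)^r\le C\|g\|_\infty^{(r\wedge\kappa)-1}\mathcal T_1g(x)$.*

*Proof.* (a) The variable $Y=\langle N_0,g\rangle$ is nonnegative and infinitely divisible. Its Lévy measure $\Pi_g$ satisfies
$$\int\chi(uz)\,\Pi_g(dz)\le C\log\mathbb Ee^{-u(Y-\mathbb EY)}\le Cu^\kappa\Sigma(g),\qquad u>0.$$
So $|1-\mathbb Ee^{iu(Y-\mathbb EY)}|\le C|u|^\kappa\Sigma(g)$. The truncation inequality for characteristic functions gives (a).

(b) Taking $g\equiv u$ in (2) gives $\mathbb E(e^{-uK}-1+uK)\sim bu^\kappa$. By the Tauberian theorem [BiGT, Thm 8.1.6], $\mathbb P(K>k)\sim(c/\kappa)k^{-\kappa}$. This gives the first bound. It also gives the limit for $h$ compactly supported in $(0,\infty)$. The general case follows by truncation, using the first bound.

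(c) Let $Y=\langle N_1^x,g\rangle$. If $r<\kappa$, then $Y^r\le K^{r-1}\langle N_1^x,g^r\rangle$. The right side has mean $\mathbb EK^r\,\mathcal T_1(g^r)(x)$, because the genealogy is independent of the motion.

If $r>\kappa$, then (2) and Jensen's inequality give $\mathbb E(e^{-uY}-1+uY)\le Cu^\kappa\mathcal T_1(g^\kappa)(x)$. Hence $\mathbb P(Y>y)\le Cy^{-\kappa}\mathcal T_1(g^\kappa)(x)$. Integrate this against $d(\omega^r)(y)$, using $qr<\kappa<r$. ∎

## 3. Quantitative local equilibrium

In this section all laws are restricted to $B$. Let $\mathcal L$ be the class of observables $g$ with $g(0)=0$ and $|g(\mu+\delta_x)-g(\mu)|\le1$. Put
$$W(P,P')=\sup_{g\in\mathcal L}|Pg-P'g| .$$
By Kantorovich–Rubinstein duality for lower semicontinuous metrics [V, Thm 1.14], $W(P,P')$ is the least expected number of unmatched particles in a coupling of $P$ and $P'$. Consequently $W$ is subadditive under superposition, and $W(\nu_a,\nu_{a'})\le|B||a-a'|$. Moreover,
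$$|Pf-P'f|\le C\omega(W(P,P')),\qquad |Pg-P'g|\le2\|g\|_\infty\,(1\wedge W(P,P')) \tag{4}$$
for every bounded observable $g$. The first inequality uses Jensen's inequality. In particular, $|\Phi(a)-\Phi(a')|\le C\omega(|a-a'|)$.

Let $Q_{t,x}$ be the law of $N_t^x$ in $B$. Fix any $0<\theta<\min(\gamma-1,1/2)$.

**Lemma 2.** *For $t\ge1$ there are functions $e_t$ such that*
$$W(Q_{t,x},\nu_{p_t(x)})\le e_t(x),\qquad\|e_t\|_1\le Ct^{-\theta},\qquad\|e_t\|_\infty\le Ct^{-d/\alpha}.$$
*Moreover, $\nu_a$ is compound Poisson with Lévy measure $a\Pi$, for a finite measure $\Pi$ on nonzero configurations, and $\bar f$ is entire.*

*Proof.* Let $g\in\mathcal L$, $w_t(x)=Q_{t,x}g$ and $m_t=\mathcal T_t1_B$, so that $|w_t|\le m_t\le1$. Conditioning on the first branching and using criticality gives
$$w_t=\mathcal T_tw_0+\int_0^t\mathcal T_{t-s}R_s\,ds,\qquad R_s(x)=V\sum_k\pi_k\big(Q_{s,x}^{*k}g-kQ_{s,x}g\big).$$
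For configurations $\mu_1,\dots,\mu_k$ in $B$,
$$\Big|g\Big(\sum_j\mu_j\Big)-\sum_jg(\mu_j)\Big|\le2\sum_j\mu_j(B)\,1\{\mu_i\ne0\text{ for some }i\ne j\}. \tag{5}$$
Therefore $|R_s|\le2V\sum_k\pi_k\chi(km_s)\le Cm_s^\kappa$.

Since $\int m_s^\kappa\le C(1+s)^{-\gamma}$, the number $\ell(g)=\int w_0+\int_0^\infty\!\int R_s$ is well defined. Uniformly in $g\in\mathcal L$, we have $|w_t(x)-p_t(x)\ell(g)|\le e_t'(x)$, where
$$e_t'(x)=\int_B|p_t(x-y)-p_t(x)|\,dy+C\int_0^\infty\!\!\int|p_{t-s}(x-y)-p_t(x)|\,m_s(y)^\kappa\,dy\,ds .$$
Now $m_s^\beta\le C(1+s)^{-\gamma}$ and $\int|y|^{\alpha/2}m_s(y)dy\le C(1+s)^{1/2}$. So (1) yields
$$\|e_t'\|_1\le Ct^{-1/2}+C\int_0^\infty(1+s)^{-\gamma}\min\Big\{1,\Big(\frac{1+s}t\Big)^{1/2}\Big\}ds\le Ct^{-\theta}.$$

It remains to identify $\ell$. Let $\Pi_t$ be $\int Q_{t,x}\,dx$ restricted to nonzero configurations. Its mass and first moment are at most $|B|$, and $\sup_{\mathcal L}|\Pi_tg-\ell(g)|\le\|e'_t\|_1\to0$. The class $\mathcal L$ contains all indicators of sets not containing $0$. Hence $\Pi_t$ converges in total variation to a measure $\Pi$, whose mass and first moment are at most $|B|$. Truncating $g$ shows that $\ell(g)=\Pi g$ for all $g\in\mathcal L$.

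At time $t$, the system with Poisson start of density $a$ is compound Poisson with Lévy measure $a\Pi_t$. Thus $\nu_a$ is compound Poisson with Lévy measure $a\Pi$. In particular,
$$\bar f(a)=e^{-a\Pi(1)}\sum_{n\ge0}\frac{a^n}{n!}\,\Pi^{*n}f$$
is entire. Applying (5) to this Poisson superposition gives $|\nu_ag-a\Pi g|\le2a^2|B|^2$. Since $W$ is always at most the sum of the two mean masses, we may take
$$e_t=\min\{e_t'+2|B|^2p_t^2,\ m_t+|B|p_t\}.\qquad∎$$

Let $f_t(\mu)$ be the mean of $f$ at time $t$ for the system started from a configuration $\mu$ on $\mathbb R^d$. Put
$$\Delta_t(\mu)=1\wedge\big(\langle\mu,e_t\rangle+|\langle\mu,p_t\rangle-\rho|\big).$$

**Lemma 3.** *If $t\ge1$, $\zeta$ is finite and $\langle\mu,m_t+p_t\rangle<\infty$, then*
$$\big|f_t(\mu+\zeta)-f_t(\mu)-\Phi(\langle\zeta,p_t\rangle)\big|\le C\omega(\langle\zeta,e_t\rangle)+C\omega(\langle\zeta,p_t\rangle)\,\Delta_t(\mu).$$

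*Proof.* Let $Q_{t,\mu}$ be the superposition of the laws $Q_{t,x}$, $x\in\mu$. Lemma 2 gives
$$W(Q_{t,\mu},\nu_{\langle\mu,p_t\rangle})\le\langle\mu,e_t\rangle. \tag{6}$$
Put $a=\langle\zeta,p_t\rangle$. By (4), replacing $Q_{t,\zeta}$ by $\nu_a$ in $f_t(\mu+\zeta)=(Q_{t,\mu}*Q_{t,\zeta})f$ costs at most $C\omega(\langle\zeta,e_t\rangle)$.

After this replacement the increment equals $Q_{t,\mu}g$, where
$$g(\mu')=\int[f(\mu'+\zeta')-f(\mu')]\,\nu_a(d\zeta').$$
We have $\|g\|_\infty\le C\omega(a)$ and $\nu_\rho g=\Phi(a)$. Now apply the second inequality in (4), together with (6). ∎

By (3), $\Sigma(p_t)\le Ct^{1-\gamma}$ for $t\ge1$. So (6) and Lemma 1(a) also give
$$f_t(N_0)\to\bar f(\rho)\quad\text{in }L^1. \tag{7}$$
This holds for every bounded observable on every ball. Hence $N$ is mixing.

## 4. Reduction to family sizes

Let $\mathcal F_n$ be the history up to time $n\in\mathbb Z$, including the genealogy. Put $\mathcal P_n=\mathbb E(\cdot|\mathcal F_{n+1})-\mathbb E(\cdot|\mathcal F_n)$.

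For a particle $x\in N_n$, let $\zeta_{n,x}$ be its descendants at time $n+1$ and $K_{n,x}$ their number. Given $\mathcal F_n$, these families are independent. For a kernel $h(x,k)$ with $\int\mathbb E|h(x,K)|dx<\infty$, define
$$I_n(h)=\sum_{x\in N_n}\big[h(x,K_{n,x})-\mathbb Eh(x,K)\big],\qquad\|h\|_r^r=\int\mathbb E|h(x,K)|^rdx .$$
The $I_n(h)$ are martingale differences, and $\|I_n(h)\|_r\le C\|h\|_r$ for $1\le r\le2$.

**Proposition 4.** *For admissible $r$, put $\gamma_r=((r\wedge\kappa)-1)d/\alpha$ and $\theta_r=\theta\min(1,r/\kappa)$. For $t\ge1$,*
$$\mathbb E\big|\mathcal P_nf(N_{n+1+t})-I_n\big(\Phi(kp_{t+1}(x))\big)\big|^r\le Ct^{-\gamma_r-\theta_r}.$$

*Proof.* Drop the index $n$ from $\zeta$ and $K$. The variable to be estimated is $Y-\mathbb E(Y|\mathcal F_n)$, where
$$Y=f_t(N_{n+1})-\sum_{x\in N_n}\Phi(K_xp_{t+1}(x)).$$
Let $Y^{(x)}$ be the same expression with the family $\zeta_x$ deleted.

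Condition on $\mathcal F_n$ and reveal the families one at a time. Since $Y^{(x)}$ does not depend on $\zeta_x$, the martingale difference belonging to $x$ has conditional $L^r$ norm at most twice that of $Y-Y^{(x)}$. Thus
$$\mathbb E|Y-\mathbb E(Y|\mathcal F_n)|^r\le C\,\mathbb E\sum_{x\in N_n}|Y-Y^{(x)}|^r .$$
By Lemma 3, $|Y-Y^{(x)}|$ is at most a constant times
$$\omega(\langle\zeta_x,e_t\rangle)+\omega\big(\langle\zeta_x,|p_t(\cdot)-p_{t+1}(x)|\rangle\big)+\omega(\langle\zeta_x,p_t\rangle)\,\Delta_t(N_{n+1}-\zeta_x).$$
All three test functions are bounded by $Ct^{-d/\alpha}$. We apply Lemma 1(c) to each term, and use that $N_n$ has density $\rho$.

The first term contributes at most $Ct^{-\gamma_r}\|e_t\|_1\le Ct^{-\gamma_r-\theta}$. By (1), the second contributes at most
$$Ct^{-\gamma_r}\int p_1(y)\|p_t(\cdot+y)-p_{t+1}\|_1\,dy\le Ct^{-\gamma_r-1/2}.$$

The two factors in the third term are conditionally independent. Also
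$$\Delta_t(N_{n+1}-\zeta_x)\le\Delta_t(N_{n+1})+1\wedge\langle\zeta_x,p_t\rangle .$$
So the third term contributes at most
$$Ct^{-\gamma_r}\Big(\mathbb E\big[\langle N_n,p_{t+1}\rangle\,\Delta_t(N_{n+1})^r\big]+t^{-d/\alpha}\Big).$$
Put $D=\langle N_n,p_{t+1}\rangle-\rho$. The last expectation is at most
$$(\rho+1)\,\mathbb E\Delta_t(N_0)^r+\mathbb E[|D|;|D|>1].$$
By Lemma 1(a) and Lemma 2, this is at most
$$C\big(t^{-\theta}+t^{-(\gamma-1)\min(1,r/\kappa)}+t^{1-\gamma}\big)\le Ct^{-\theta_r}.\qquad∎$$

**Lemma 5.** *Let $1<r\le2$. Suppose $D_{n,j}$ is $\mathcal F_{n+1}$-measurable, $\mathbb E(D_{n,j}|\mathcal F_n)=0$ and $\|D_{n,j}\|_r\le\varepsilon_j$. For any $j_0\le\infty$,*
$$\Big\|\max_{l\le T}\Big|\sum_{m=0}^{l-1}\sum_{j\ge0}D_{m-j,j}\Big|\Big\|_r\le CT^{1/r}\sum_{j\le j_0}\varepsilon_j+CT\Big(\sum_{j>j_0}\varepsilon_j^r\Big)^{1/r}.$$

*Proof.* For each $j\le j_0$, apply the Doob and von Bahr–Esseen inequalities to the sum over $m$. For each $m$, apply von Bahr–Esseen to the sum over $j>j_0$. Add the bounds. ∎

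Let $\Lambda$ be continuous with $|\Lambda(y)|\le Cy$, and let $J\subset[1,\infty)$ be an interval. With $\phi_j(x,k)=\int_{J\cap[j,j+1)}\Lambda(kp_t(x))dt$, define
$$S_l(\Lambda,J)=\sum_{m=0}^{l-1}\sum_{j\ge1}I_{m-j}(\phi_j)=\sum_nI_n\Big(\int_J1_{[0,l)}(n+t)\,\Lambda(kp_t(x))\,dt\Big).$$
These series converge in $L^r$ for $r<\kappa$ close to $\kappa$, because then $\|\phi_j\|_r^r\le Cj^{-\gamma_r}$ and $\gamma_r>1$.

**Proposition 6.** *Under the assumption of Theorem 1,*
$$\mathbb E\sup_{0\le s\le T}\big|A(s)-S_{\lfloor s\rfloor}(\Phi,[1,\infty))\big|=\begin{cases}o(T^{1/\gamma}),&\gamma<2,\\ O(T^{1/2}),&\gamma=2.\end{cases}$$

*Proof.* Let $X_m=A(m+1)-A(m)$. By (7), $X_m=\sum_{j\ge0}\mathcal P_{m-j}X_m$. For admissible $r$ we have $f(N_0)\in L^r$, by Lemma 1(a). So replacing $s$ by $\lfloor s\rfloor$ costs $O(T^{1/r})$.

Take $D_{n,j}=\mathcal P_nX_{n+j}-I_n(\phi_j)$, with $\phi_0=0$. By Proposition 4, and trivially for $j\le1$, Lemma 5 applies with $\varepsilon_j=C(1+j)^{-(\gamma_r+\theta_r)/r}$.

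If $\gamma=2$, take $r=2$. If $\kappa\le\gamma<2$, take an admissible $r\in(\gamma,\gamma+\theta)$. In both cases $\sum\varepsilon_j<\infty$, so the error is $O(T^{1/r})$.

If $\gamma<\kappa$, take $r<\kappa$ close to $\kappa$, and $j_0=T$. The error is at most
$$C\big(T^{1/r}+T^{1-(\gamma_r+\theta_r-1)/r}\big)\log T .$$
As $r\uparrow\kappa$, the exponents tend to $1/\kappa$ and $1-(\gamma+\theta-1)/\kappa$. Both are less than $1/\gamma$ provided
$$\theta>(\gamma-1)(\kappa-\gamma)/\gamma .$$
The right side is less than $\min(\gamma-1,1/4)$, so we may choose such a $\theta$. ∎

We finish this section by locating the lags that matter. From now on,
$$L=T^{1/\gamma},\qquad[\Lambda]_r^r=\int_0^\infty\sup_{y'\le y}|\Lambda(y')|^r\,y^{-1-\kappa}dy .$$
Lemma 1(b) gives
$$\mathbb E|\Lambda(Kp_t(x))|^r\le C[\Lambda]_r^r\,p_t(x)^\kappa,\qquad\|\Lambda(kp_t)\|_r\le C[\Lambda]_r\,t^{-\gamma/r}. \tag{8}$$
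Lemma 5 with $j_0=\infty$ now yields, for $1<r\le2$ and $vL\ge1$,
$$\Big\|\max_{l\le T}|S_l(\Lambda,J)|\Big\|_r\le C[\Lambda]_r\,v^{1-\gamma/r}L\quad\text{if }\begin{cases}r>\gamma\text{ and }J\subset[1,vL],\text{ or}\\ r<\gamma\text{ and }J\subset[vL,\infty).\end{cases} \tag{9}$$

We have $[\Phi]_r<\infty$ if $qr<\kappa<r$. If $\bar f'(\rho)=0$, it suffices that $qr<\kappa$ and $r>1$. The function $\tilde\Phi(y)=\Phi(y)-\bar f'(\rho)y$ is $O(y\wedge y^2)$, so $[\tilde\Phi]_r<\infty$ for $1<r<\kappa$.

## 5. Proof of Theorem 1

The two $M_1$ assertions are proved in Section 6.

Split each kernel according to whether $|h_n|\le1$. Chebyshev's inequality for the small part and Markov's inequality for the large part give
$$\mathbb P\Big(\Big|\sum_nI_n(h_n)\Big|>1\Big)\le C\sum_n\int\mathbb E\chi(h_n(x,K))\,dx. \tag{10}$$

**Lemma 7.** *Let $h_{T,n}$ be kernels, and put $c_{T,n}(x)=\mathbb E\chi(h_{T,n}(x,K))$. Suppose that*
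$$\sum_n\|c_{T,n}\|_1=O(1),\qquad\sum_n\|c_{T,n}\|_\infty\to0,\qquad\sum_n\int(\mathbb Eh_{T,n}(x,K))^2dx\to0,$$
*and that $\rho\sum_n\int\mathbb E\mathcal E(h_{T,n}(x,K))\,dx\to\psi$. Then $\mathbb E\exp\big(i\sum_nI_n(h_{T,n})\big)\to e^\psi$.*

*Proof.* By (10) we may assume that only finitely many $n$ occur for each $T$. We have
$$\mathbb E(e^{iI_n(h_{T,n})}|\mathcal F_n)=\exp\langle N_n,g_{T,n}\rangle,$$
where, with $h=h_{T,n}(x,K)$,
$$g_{T,n}(x)=\log\mathbb Ee^{i(h-\mathbb Eh)}=\mathbb E\mathcal E(h)+O\big((\mathbb Eh)^2+c_{T,n}(x)^2\big).$$
The total contribution of the remainders tends to zero in $L^1$.

Split $\mathbb E\mathcal E(h)$ into four nonnegative parts, each at most $2c_{T,n}$. By Lemma 1(a) and (3), replacing $N_n(dx)$ by $\rho\,dx$ in the main term costs, in $L^1$, at most
$$C\sum_{\epsilon}\sum_n\|c_{T,n}\|_1^{1-\epsilon}\|c_{T,n}\|_\infty^\epsilon,\qquad\epsilon\in\{\beta/\kappa,\ (\beta-\alpha/d)/\kappa\}.$$
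This tends to zero by Hölder's inequality.

So the product of the conditional characteristic functions converges in probability to the nonzero constant $e^\psi$. By the principle of conditioning [J1], the characteristic function of the sum has the same limit. ∎

Fix finitely many real numbers $u_i$ and times $t_i\in[0,1]$. Put
$$u(s)=\sum_iu_i1_{[0,t_i)}(s),\qquad u_T(s)=\sum_iu_i1_{[0,\lfloor Tt_i\rfloor)}(s).$$
Then $F_T^{-1}\sum_iu_iS_{\lfloor Tt_i\rfloor}(\mathrm{id},J)=\sum_nI_n(kg_{T,n}(x))$, where now
$$g_{T,n}=F_T^{-1}\int_Ju_T(n+t)\,p_t\,dt .$$
Since $d>\alpha$, we have $\sup_n\|g_{T,n}\|_\infty\le C/F_T$ and $\sum_n\|g_{T,n}\|_\infty\le CT/F_T$. Hence $\sum_n\|g_{T,n}\|_\infty^\kappa\to0$ when $\gamma\le\kappa$.

By Lemma 1(b), $\mathbb E\chi(Kg)\le C|g|^\kappa$ for real $g$, and $\mathbb E\mathcal E(Kg)=c\psi_\kappa(g)+o(|g|^\kappa)$ as $g\to0$. So for these kernels and $\gamma\le\kappa$, Lemma 7 applies as soon as
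$$\sum_n\|g_{T,n}\|_\kappa^\kappa=O(1)\quad\text{and}\quad\rho c\sum_n\int\psi_\kappa(g_{T,n}(x))\,dx\to\psi. \tag{11}$$

### Case (I)

Apply (9) to $\tilde\Phi$ with $v=1$ and exponents on both sides of $\gamma$. Together with Proposition 6, this gives
$$A(s)=\bar f'(\rho)S_{\lfloor s\rfloor}(\mathrm{id},[1,\infty))+O_{\mathbb P}(L)$$
uniformly in $s\le T$. Here $L=o(T^H)$, because $H-1/\gamma=(\gamma-1)(1/\gamma-1/\kappa)>0$.

Substitute $n=\lfloor Ts\rfloor$, $x=T^{1/\alpha}z$ and $t=T\tau$. The powers of $T$ cancel, and
$$\sum_n\int\psi_\kappa(g_{T,n})\,dx=\iint\psi_\kappa\Big(\int_{1/T}^\infty u_T(\lfloor Ts\rfloor+T\tau)\,p_\tau(z)\,d\tau\Big)dz\,ds .$$
The inner integral converges a.e. to $\int_0^\infty u(s+\tau)p_\tau(z)d\tau$. It is dominated by $C\int_0^\infty1_{[0,2]}(s+\tau)p_\tau(z)d\tau$. By Minkowski's inequality, this has $L^\kappa(dz)$ norm at most $C(1+|s|)^{-\gamma/\kappa}$, which belongs to $L^\kappa(ds)$. Thus (11) holds, and the limit is the characteristic exponent of $\sum u_i\eta_{t_i}$.

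The same domination and (10) give
$$\mathbb P(|S_l(\mathrm{id},[1,\infty))|>y)\le Cy^{-\kappa}l^{\kappa H}.$$
The increments are stationary and $\kappa H>1$. Hence the rescaled polygonal interpolations are tight in $C[0,1]$ by [Bi, Thm 12.3]. This proves (I).

The proof also explains the decomposition $\eta=\eta^1+\eta^2$, whose interpretation is asked for in [M]. The two summands come from the births after and before time zero.

### Case (II)

Apply (9) to $\Phi$ on $[1,L)$ with $r>\kappa$, and to $\tilde\Phi$ on $[L,\infty)$ with $r<\kappa$. With Proposition 6 this gives
$$\mathbb E\sup_{s\le T}\big|A(s)-\bar f'(\rho)S_{\lfloor s\rfloor}(\mathrm{id},[L,\infty))\big|=O(L)=o(F_T). \tag{12}$$

For $\gamma=\kappa$, scaling shows that $\|\int_s^{sR}p_t\,dt\|_\kappa^\kappa$ does not depend on $s$. Its derivative with respect to $\log R$ is $\kappa\int p_1(\int_{1/R}^1p_t\,dt)^\beta dx$, which tends to $\kappa c_*<\infty$. Therefore
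$$\Big\|\int_s^{sR}p_t\,dt\Big\|_\kappa^\kappa\sim\kappa c_*\log R\qquad(R\to\infty). \tag{13}$$

Let $T'=T/\log T$, and first take $J=[T',\infty)$. Since $\|p_t\|_\kappa=C/t$,
$$F_T\|g_{T,n}\|_\kappa\le C\,1_{\{n<T\}}\log\big(1+T/\max(T',-n)\big).$$
Thus $\sum_n\|g_{T,n}\|_\kappa^\kappa\le C(\log\log T)^\kappa/\log T$. By (10) these lags are negligible.

Now take $J=[L,T')$. For all but $O(T')=o(T)$ values of $n$,
$$g_{T,n}=u(n/T)\,F_T^{-1}\int_L^{T'}p_t\,dt .$$
By (13), each exceptional $n$ contributes $O(1/T)$ to (11). Since $\log(T'/L)\sim(\beta/\kappa)\log T$, condition (11) holds with
$$\psi=\frac\beta\kappa\,\rho c\kappa c_*\int_0^1\psi_\kappa(u(s))\,ds .$$
This proves finite-dimensional convergence. These bounds, with (10) and (12), also give $\mathbb E|A(T)|\le CF_T$.

### Case (III)

Here $[\Phi]_r<\infty$ for all $r$ near $\gamma$. By Proposition 6 and (9), $\mathbb E|A(T)|\le CL$. By (9), the lags outside $[\epsilon L,L/\epsilon]$ contribute at most $C\epsilon^{\delta}L$ in $L^1$, for some $\delta>0$. So it suffices to fix $\epsilon$, treat the kernels
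$$h_{T,n}(x,k)=L^{-1}\int_{\epsilon L}^{L/\epsilon}u_T(n+t)\,\Phi(kp_t(x))\,dt,$$
and then let $\epsilon\downarrow0$.

Only $O(T)$ of these kernels are nonzero. By (8), Jensen's inequality and $|\Phi(y)|\le Cy$,
$$\mathbb E\chi(h_{T,n})\le C_\epsilon\int_\epsilon^{1/\epsilon}p_{L\tau}^\kappa\,d\tau,\qquad|\mathbb Eh_{T,n}|\le C\int_\epsilon^{1/\epsilon}p_{L\tau}\,d\tau .$$
The first function has integral $O(1/T)$ and supremum $o(1/T)$. The second has squared $L^2$ norm $O(L^{-d/\alpha})=o(1/T)$. So the first three conditions of Lemma 7 hold.

Put $\lambda=L^{d/\alpha}$ and
$$U_\epsilon(z,y)=\int_\epsilon^{1/\epsilon}\Phi(yp_\tau(z))\,d\tau,\qquad\Theta(dz,dy)=c\,y^{-1-\kappa}\,dy\,dz .$$
For all but $O(L)=o(T)$ values of $n$, we have $h_{T,n}(x,k)=u(n/T)U_\epsilon(xL^{-1/\alpha},k/\lambda)$. Since $T\lambda=\lambda^\kappa$, Lemma 1(b) and dominated convergence give the last condition of Lemma 7, with
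$$\psi=\rho\int_0^1\!\!\int\mathcal E(u(s)U_\epsilon)\,d\Theta\,ds .$$

For $r$ near $\gamma$ we have $\|\Phi(yp_\tau(z))\|_{L^r(\Theta)}=C\tau^{-\gamma/r}$. Hence $\int_0^1|\Phi(yp_\tau)|d\tau\in L^r(\Theta)$ for some $r\in(\gamma,2]$, and $\int_1^\infty|\Phi(yp_\tau)|d\tau\in L^{r}(\Theta)$ for some $r\in(1,\gamma)$. It follows that $\chi(\int_0^\infty|\Phi(yp_\tau)|d\tau)$ is $\Theta$-integrable, and we may let $\epsilon\downarrow0$ in $\psi$.

Finally substitute $y=w^{d/\alpha}$ and $z=w^{1/\alpha}z'$. Then
$$yp_\tau(z)=p_{\tau/w}(z'),\qquad U_0(z,y)=wG_f(z'),\qquad d\Theta=\frac{cd}\alpha\,w^{-1-\gamma}dw\,dz'. \tag{14}$$
This identifies the limit and shows that $G_f\in L^\gamma$.

If $\bar f$ is not constant, then by analyticity $\Phi$ has a strict constant sign on some interval $(0,y_0)$. Since $\sup_tp_t(z)=C|z|^{-d}$, we get $G_f(z)\ne0$ for all large $|z|$. This argument also applies in case (IV).

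### Case (IV)

Now $L=\sqrt T$, and $[\Phi]_r<\infty$ for all $r$ near $2$. By Proposition 6 and (9) with $r<2$, it suffices to treat $S_l(\Phi,[1,L))$. Put
$$U(x,k)=\int_1^L\Phi(kp_t(x))\,dt=\sum_{1\le j<L}\phi_j(x,k),\qquad R_{l,j}=\sum_{n=l-j}^{l-1}I_n(\phi_j).$$
Then
$$S_l(\Phi,[1,L))=\sum_{n=0}^{l-1}I_n(U)+\sum_{1\le j<L}(R_{0,j}-R_{l,j}).$$

Fix $r\in(2,2\kappa)$ so close to $2$ that $[\Phi]_r$ and $[\Phi]_{r'}$ are finite, where $1/r+1/r'=1$. For a kernel $h$ let $v_h(x)=\mathbb Eh(x,K)^2$. By Lemma 1(a) and (3),
$$\|\langle N_0,v_h\rangle\|_{r/2}\le C(\|v_h\|_1+\|v_h\|_\infty).$$
The Burkholder–Rosenthal inequality [HH, Ch. 2], applied in time and then conditionally over particles, gives
$$\mathbb E\max_{l\le m}\Big|\sum_{n=0}^{l-1}I_n(h)\Big|^r\le Cm^{r/2}(\|v_h\|_1+\|v_h\|_\infty)^{r/2}+Cm\|h\|_r^r. \tag{15}$$

*The remainder.* For $h=\phi_j$ and $m=2j$, the right side of (15) is at most $C/j$, by (8). Covering $[-j,T]$ with $O(T/j)$ overlapping blocks of length $2j$ gives $\mathbb E\max_{l\le T}|R_{l,j}|^r\le CTj^{-2}$. So the maximum of the whole remainder has $L^r$ norm at most
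$$CT^{1/r}\sum_{j<L}j^{-2/r}\le C\sqrt T .$$

*The variance.* Let $\Gamma(s,t)=\int\mathbb E[\Phi(Kp_s(x))\Phi(Kp_t(x))]\,dx$. Scaling and Lemma 1(b) give
$$\lim_{s\to\infty}s^2\Gamma(s,vs)=\Gamma_\infty(v):=\int\Phi(yp_1(z))\,\Phi(yp_v(z))\,d\Theta .$$
By Hölder's inequality and (8), $s^2|\Gamma(s,vs)|\le Cv^{-2/r'}$, which is integrable on $[1,\infty)$. Hence
$$\|v_U\|_1=2\int_1^L\frac{ds}s\int_1^{L/s}s^2\Gamma(s,vs)\,dv=\Big(\int_1^\infty\Gamma_\infty(v)\,dv+o(1)\Big)\log T .$$
By (14) with $s=1/w$,
$$\int_1^\infty\Gamma_\infty(v)\,dv=\frac{cd}\alpha\int\!\!\int_0^\infty\Phi(p_s(z'))\int_s^\infty\Phi(p_t(z'))\,dt\,ds\,dz'=\frac{cd}{2\alpha}\int G_f^2 .$$
The same computation with $|\Phi|$ shows that these integrals converge absolutely.

*The martingale.* The conditional variance of $I_n(U)$ is $\langle N_n,v_U-(\mathbb EU)^2\rangle$. Since $d/\alpha>2$,
$$\int(\mathbb EU)^2dx\le C\Big\|\int_1^\infty p_t\,dt\Big\|_2^2<\infty .$$
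By (8) and Minkowski's inequality, $\|v_U\|_\infty=O(1)$. Therefore (3) gives $\Sigma(v_U)^{1/\kappa}=o(\log T)$. By Lemma 1(a), the conditional variance divided by $\log T$ converges in $L^1$ to $\frac{\rho cd}{2\alpha}\int G_f^2$, uniformly in $n$.

Finally, (15) with $m=1$ and (8) give Lyapunov's condition:
$$T\,\mathbb E|I_0(U)|^r\le CT\big((\log T)^{r/2}+L^{r-2}\big)=o\big((T\log T)^{r/2}\big).$$
The martingale functional central limit theorem now proves (IV).

### Case (V)

The exponent $r=2$ is admissible. Proposition 4 and (8) give
$$\|\mathcal P_0X_j\|_2\le C(1+j)^{-\gamma/2},$$
which is summable. The sequence $(X_j)$ is stationary, ergodic and square integrable, and $\mathbb E(X_0|\mathcal F_{-\infty})=0$ by (7).

These are the hypotheses of the invariance principle under Hannan's condition [DMV]. It gives (V), with $\sigma_f^2=\sum_{j\in\mathbb Z}\mathrm{Cov}(X_0,X_j)$. Non-integer times contribute $o_{\mathbb P}(\sqrt T)$, by square integrability.

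If $f$ is increasing, the covariance function of $f(N_t)$ is nonnegative, by the association property in Section 6. It is continuous, since the process is measurable and stationary. Hence $\sigma_f^2\ge\mathrm{Var}\,X_0>0$ unless $f$ is a.s. constant.

## 6. Convergence in $M_1$

The initial state, whether Poisson or $\nu_\rho$, is infinitely divisible. So it is a Poisson superposition of clusters. Mark each cluster with its future evolution. For increasing $f$, the variables $f(N_t)$, $t\ge0$, and the increments of $A$ are increasing functions of this marked Poisson process. They are therefore associated, by the Harris–FKG inequality [LP, Thm 20.4].

**Lemma 8.** *Let $Y_T$ be continuous centred processes on $[0,1]$ with $Y_T(0)=0$ and associated increments. Suppose their finite-dimensional distributions converge to those of a Lévy process. Suppose also that for some $s<2$, and all $0\le t<t+\delta\le1$,*
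$$\limsup_T\mathbb E|Y_T(t+\delta)-Y_T(t)|\le C\delta^{1/s}.$$
*Then $Y_T$ converges in $(D[0,1],M_1)$.*

*Proof.* Partial sums of centred associated variables satisfy Doob's inequality $\mathbb P(\max_{k\le n}S_k>\epsilon)\le\mathbb E|S_n|/\epsilon$ [NW]. Apply it to $\pm Y_T$ on finer and finer grids. For every interval $I$ of length at most $2\delta$, we get
$$\limsup_T\mathbb P(\mathrm{osc}_IY_T>\epsilon)\le C\delta^{1/s}/\epsilon .$$
This controls the supremum norm and the oscillations at the two endpoints.

Suppose the $M_1$ modulus
$$\sup_{t_1<t_2<t_3\le t_1+\delta}\mathrm{dist}\big(Y_T(t_2),[Y_T(t_1),Y_T(t_3)]\big)$$
exceeds $\epsilon$. Then in one of the $O(1/\delta)$ intervals $[i\delta,(i+2)\delta]\cap[0,1]$, the path both rises and falls by more than $\epsilon$.

Rising is an increasing event in the increments, and falling is a decreasing one. By association, the probability of both is at most the product of their probabilities. So the modulus exceeds $\epsilon$ with asymptotic probability at most $C\epsilon^{-2}\delta^{2/s-1}$, which tends to zero with $\delta$. This verifies the $M_1$ tightness criterion [W, §12.12]. ∎

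For increasing $f$, Lemma 8 and the first-moment bounds of Section 5 give the $M_1$ assertions in (II) and (III).

For general $f$ in (II), compare with $f^\circ(\mu)=1\{\mu(B)>0\}$. This observable is increasing, and its mean $1-e^{-a\Pi(1)}$ has positive derivative in $a$. By (12), the additive functional of $f$ is uniformly within $o_{\mathbb P}(F_T)$ of a constant multiple of that of $f^\circ$. This completes the proof of Theorem 1. ∎

The next estimate is used for both remaining theorems. Let $\varphi\ge0$ be bounded and integrable, let $u>0$, and let $I$ be a time interval of length $l\ge3$. Let $O_{s,x}$ be the $\varphi$-weighted occupation time during $I$ of the family of one particle placed at $x$ at time $s$. Put
$$v_s(x)=1-\mathbb Ee^{-uO_{s,x}},\qquad g_s(x)=\mathbb EO_{s,x}=\int_{I\cap[s,\infty)}\mathcal T_{t-s}\varphi(x)\,dt .$$
Then $0\le v_s\le ug_s$. Integrating the occupation-time version of (2) over space gives
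$$\int(ug_s-v_s)\,dx=\int_s^\infty\!\!\int\big[u1_I(t)\varphi v_t+\Psi(v_t)\big]dx\,dt\le C(u^2l+u^\kappa F_l^\kappa). \tag{16}$$

To check the inequality, note first that $\|g_t\|_\infty\le C$. For $t$ within distance $l$ of $I$,
$$\|g_t\|_\kappa\le C+C\Big\|\int_1^{2l}p_v\,dv\Big\|_\kappa\le CF_l\,l^{-1/\kappa},$$
by Minkowski's inequality if $\gamma\ne\kappa$ and by (13) if $\gamma=\kappa$. For earlier $t$, we have $\|g_t\|_\kappa\le Cl\,\mathrm{dist}(t,I)^{-\gamma/\kappa}$. Together these give $\int_{\mathbb R}\|g_t\|_\kappa^\kappa dt\le CF_l^\kappa$.

*Proof of Theorem 2.* Let $\varphi\ge0$, and let $Y$ be the centred occupation time of the whole system during $I$. For the Poisson start at time $s\le\inf I$, the left side of (16) equals $\log\mathbb Ee^{-uY}$. Letting $s\to-\infty$ gives the same bound in equilibrium.

With $u=1/F_l$ we obtain $\mathbb Ee^{-Y/F_l}\le C$, and hence $\mathbb E|Y|=2\mathbb EY^-\le CF_l$. Lemma 8, together with the finite-dimensional convergence from [BGT2, M], proves the $M_1$ assertion.

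Tightness in $S$ is equivalent to tightness of the supremum norm and of the number of $\epsilon$-oscillations for each $\epsilon>0$ [J2]. It follows from $M_1$ tightness and is preserved under differences. Every Schwartz function is a difference of two nonnegative Schwartz functions, so the second assertion follows. ∎

## 7. Proof of Theorem 3

We use the backward tree representation of the equilibrium [GW]. It is the spine decomposition from time $-t$, with $t\to\infty$. Under the Palm measure of a particle at $x$ at time $0$, its ancestral line $(Y_s)_{s\ge0}$, read backwards, is a stable process started at $x$. At rate $V$ along this line, $k-1$ independent families are born with probability $k\pi_k$. The clan consists of the line, these families, and the particle's own descendants.

Every clan has a member alive at some integer time. By stationarity and the Campbell formula, it suffices to prove the assertions for this tree and a fixed ball $B$.

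Suppose a family born at $(-s,y)$ has some property with probability $w_s(y)$. Given $Y$, the branching times producing at least one such family form a Poisson process with intensity
$$V\sum_kk\pi_k\big[1-(1-w_s(Y_s))^{k-1}\big]ds=\Psi'(w_s(Y_s))\,ds\asymp w_s(Y_s)^\beta\,ds. \tag{17}$$
The last comparison follows from the convexity of $\Psi$.

*Transience.* After a visit to $B$, the expected occupation of the doubled ball during the next unit of time is bounded below. By the strong Markov property, a family born at time $-s$ therefore visits $B$ after time $T$ with probability at most $C(T+s)^{1-d/\alpha}$. By (17), the clan does so with probability at most
$$CT^{1-d/\alpha}+C\int_0^\infty(T+s)^{\beta-\gamma}ds .$$
This tends to zero if $\gamma>\kappa$.

*Recurrence.* Let $\gamma\le\kappa$. Let $w_s(y)$ be the probability that a family born at $(-s,y)$ visits $B$ during $[s,2s]$. For large $s$, apply (16) at time $-s$ with
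$$\varphi=1_B,\qquad I=[s,2s],\qquad u=\epsilon\,(s/F_s^\kappa)^{1/\beta},\qquad 0<\epsilon<1 .$$
Then $w_s\ge v_{-s}$ and $\int(ug_{-s}-v_{-s})\le C\epsilon^\beta us$. On the ball $\{|y|\le s^{1/\alpha}\}$ we have $g_{-s}\ge c_1s^{1-d/\alpha}$.

Fix $\epsilon$ small. By Markov's inequality, the set $D_s$ of points of this ball where $v_{-s}\ge ug_{-s}/2$ has at least half its volume. For $y\in D_s$,
$$w_s(y)^\beta\ge c_2\,\frac{s^{\kappa-\gamma}}{F_s^\kappa}\ge\frac{c_2}{s\log s}.$$

By scaling, $\mathbb P(Y_s\in D_s)\ge c_3>0$ for large $s$. The averages of $1\{Y_s\in D_s\}$ with the divergent weight $ds/(s\log s)$ lie in $[0,1]$ and have means at least $c_3$. By Fatou's lemma their upper limit is positive with positive probability. Hence
$$\int^\infty w_s(Y_s)^\beta ds=\infty$$
with positive probability. This is a tail event of the Lévy process $Y$, so it has probability one by the Hewitt–Savage law. By (17), the clan visits $B$ at arbitrarily large times. ∎

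## References

- **[BGT1]** T. Bojdecki, L. G. Gorostiza, A. Talarczyk, A long range dependence stable process and an infinite variance branching system, *Ann. Probab.* 35 (2007); arXiv:math/0511739.
- **[BGT2]** T. Bojdecki, L. G. Gorostiza, A. Talarczyk, Occupation time fluctuations of an infinite-variance branching system in large dimensions, *Bernoulli* 13 (2007); arXiv:math/0511745.
- **[Bi]** P. Billingsley, *Convergence of Probability Measures*, Wiley, 1968.
- **[BiGT]** N. H. Bingham, C. M. Goldie, J. L. Teugels, *Regular Variation*, Cambridge, 1987.
- **[CG]** J. T. Cox, D. Griffeath, Occupation times for critical branching Brownian motions, *Ann. Probab.* 13 (1985).
- **[DGW]** D. A. Dawson, L. G. Gorostiza, A. Wakolbinger, Occupation time fluctuations in branching systems, *J. Theoret. Probab.* 14 (2001).
- **[DMV]** J. Dedecker, F. Merlevède, D. Volný, On the weak invariance principle for non-adapted sequences under projective criteria, *J. Theoret. Probab.* 20 (2007).
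- **[GJ]** P. Gonçalves, M. Jara, Scaling limits of additive functionals of interacting particle systems, *Comm. Pure Appl. Math.* 66 (2013).
- **[GW]** L. G. Gorostiza, A. Wakolbinger, Persistence criteria for a class of critical branching particle systems in continuous time, *Ann. Probab.* 19 (1991).
- **[GYZ]** C. Gu, L. Yang, L. Zhao, Scaling limit of additive functionals for reversible non-gradient exclusion process: critical cases, arXiv:2606.13442.
- **[HH]** P. Hall, C. C. Heyde, *Martingale Limit Theory and Its Application*, Academic Press, 1980.
- **[Hs]** T. Hsing, On the asymptotic distributions of partial sums of functionals of infinite-variance moving averages, *Ann. Probab.* 27 (1999).
- **[J1]** A. Jakubowski, Principle of conditioning in limit theorems for sums of random variables, *Ann. Probab.* 14 (1986).
- **[J2]** A. Jakubowski, A non-Skorohod topology on the Skorohod space, *Electron. J. Probab.* 2 (1997).
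- **[KS]** H. L. Koul, D. Surgailis, Asymptotics of empirical processes of long memory moving averages with infinite variance, *Stochastic Process. Appl.* 91 (2001).
- **[KV]** C. Kipnis, S. R. S. Varadhan, Central limit theorem for additive functionals of reversible Markov processes and applications to simple exclusions, *Comm. Math. Phys.* 104 (1986).
- **[LP]** G. Last, M. Penrose, *Lectures on the Poisson Process*, Cambridge, 2017.
- **[LR]** S. Louhichi, E. Rio, Functional convergence to stable Lévy motions for iterated random Lipschitz mappings, *Electron. J. Probab.* 16 (2011).
- **[M]** P. Miłoś, Occupation time fluctuation limits of infinite variance equilibrium branching systems, arXiv:0802.0187.
- **[NW]** C. M. Newman, A. L. Wright, Associated random variables and martingale inequalities, *Z. Wahrsch. Verw. Gebiete* 59 (1982).
- **[R]** Recurrence and capacity of stable branching random walks, arXiv:2608.30668.
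- **[Su]** D. Surgailis, Stable limits of empirical processes of moving averages with infinite variance, *Stochastic Process. Appl.* 100 (2002).
- **[SW]** A. Stöckl, A. Wakolbinger, On clan-recurrence and -transience in time stationary branching Brownian particle systems, *CRM Proc. Lecture Notes* 5 (1994).
- **[V]** C. Villani, *Topics in Optimal Transportation*, AMS, 2003.
- **[W]** W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
- **[XXY]** Y. Xiong, F. Xu, J. Yu, Limit theorems for functionals of linear processes in critical regions, arXiv:2502.20956.
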